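\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{rmk}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\term}[1]{\textit{\textbf{#1}}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Two Calls Are Necessary and Sufficient\\ for a Credible Optimal Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller with a private cost sells one good by communicating privately with each bidder. Banchio, Skrzypacz, and Yang (2025) show that, with symmetric and regular bidders, no static mechanism is both credible and optimal. We determine exactly how many calls per bidder are needed. One call is never enough, even if the order and content of the calls adapt to earlier replies, and even if bidders are asymmetric and irregular. Two calls are always enough: Each bidder names at most two possible values, and may later be asked either to buy or to pay a fee to wait. This auction needs no cryptography, no public announcement, and no payment to bidders. The fee matters. With regular bidders, if the auction opens with an entry round and bids can be withdrawn at no cost, then no finite number of calls is enough.
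\end{abstract}
\newpage

\section{Introduction}

We ask how many times a privately informed seller must contact each bidder in order to run an optimal auction credibly. We show that the answer is exactly two, for any number of bidders and without symmetry or regularity.

The question comes from \citet{BSY}, henceforth BSY. Their seller knows her own cost and speaks to bidders one at a time, so she can depart from the rules in any way that no single bidder would notice. A mechanism is credible, in the sense of \citet{AL}, if no such departure pays. The main theorem of BSY says that, when values are continuously distributed, symmetric, and regular, no static mechanism is credible and optimal. They also show that the English auction is credible and optimal when types are finite.

These two results are far apart. A static mechanism asks each bidder one question, which cannot depend on the replies of others. The English auction may ask one question for every possible value. One might conjecture that credibility requires such a long conversation, in which case no finite mechanism would work with a continuum of values. We show that the impossibility extends well beyond static mechanisms, but that this conjecture is false.

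Our first result is that no mechanism that calls each bidder at most once is credible and optimal (Theorem~\ref{thm:one}). The seller may choose whom to call next, and what to say, in light of all earlier replies. The value distributions may be asymmetric and irregular. The main theorem of BSY is a special case.

Our second result is that two calls per bidder suffice (Theorem~\ref{thm:two}). The idea is to make every move available to the seller earn exactly the virtual value of the sales it produces. A small example shows how a fee can achieve this.

\begin{ex}\label{ex:fee}
Two bidders have independent values, equally likely to be $2$ or $3$, so their virtual values are $1$ or $3$. The cost is equally likely to be $0$ or $2$. The seller lets bidder $1$ buy at $\frac{11}{4}$, leave, or pay a fee of $\frac14$ and wait with a standing bid of $1$. If he does not buy, she offers the good to bidder $2$ at price $3$. If that offer is refused, she accepts the standing bid when her cost is $0$.

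A bidder $1$ who waits wins with probability $\frac14$. So it is optimal for him to wait with value $2$ and to buy with value $3$. The first offer then brings in
\[
\tfrac12\cdot\tfrac{11}{4}+\tfrac12\cdot\tfrac14=\tfrac12\cdot 3,
\]
which is the probability that it ends in a sale times the buyer's virtual value. The other two prices, $3$ and $1$, are themselves virtual values. Hence, however the seller reorders or omits these steps, her expected revenue is the expected virtual value of the buyer. She can do no better than the optimal allocation. \hfill\qed
\end{ex}

The example has only two values. With a continuum, the first call reduces each bidder to at most two. Some types must pay more than their virtual value and others less. We match each type of the first kind with a higher type of the second kind, and a bidder initially reports only his pair. The second call is an offer as in Example~\ref{ex:fee}. The pairs are chosen so that the fee from the lower member exactly finances the discount to the higher one.

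This auction collects a fee from some bidders who lose, which may be hard to do in an informal market. Our third result shows what happens without such payments. Suppose that bidders are regular, that the auction opens with a round in which they may decline to enter, and that they can withdraw at no cost. Then no mechanism that ends after finitely many calls is credible and optimal (Theorem~\ref{thm:free}).

\subsection{Related Literature}

The closest work is BSY, whose model we adopt. Their proof characterizes the symmetric, winner-paying, credible, static mechanisms. Ours needs no characterization and looks only at the first bidder called. We borrow two of their ideas: the envelope argument for the seller's profit (Lemma~\ref{lem:profit}), and the use of the highest-cost seller to rule out payments by losers. The device of calling a bidder last, which we use for Theorem~\ref{thm:free}, is also theirs. Both papers treat the seller as an informed principal in the sense of \citet{Myerson83}.

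\citet{AL} introduce credibility for a seller whose cost is known. Among optimal winner-paying auctions with symmetric bidders, they show that the first-price auction is the only credible static format and the ascending auction the only credible strategy-proof one. We reuse their argument that a winner who has spoken for the last time must already know his price. Static auctions with one payment for winning and another for losing appear in their paper as twin-bid auctions.

Aligning the seller's gain with virtual values builds on \citet{Myerson81} and \citet{BR}, and is similar in spirit to the sell-out contracts of \citet{DM}. Our pairing is an ordered version of the classical decomposition of a mean-zero distribution into mean-zero two-point distributions, which is used in Skorokhod embedding \citep{Kallenberg}. To our knowledge, its use for credibility is new.

Short credible auctions have been built from cryptographic commitments and deposits \citep{FW,EFW,CFK}. Those auctions are truthful in a stronger sense than ours, which is only Bayesian incentive-compatible, but they rely on tools that our seller lacks. \citet{NO} show that credibility conflicts with the privacy of losing bidders. \citet{Sornwanee} lets the buyer reject the final price, in a model where the seller is not confined to undetectable deviations.

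Section~\ref{sec:model} sets up the model. Section~\ref{sec:one} proves the impossibility for one call, and Section~\ref{sec:two} constructs the auction with two. Section~\ref{sec:free} turns to non-binding bids. Section~\ref{sec:discussion} discusses what remains open, and Section~\ref{sec:conclusion} concludes.

\section{Model}\label{sec:model}

There is one good and there are $n\ge2$ bidders. Bidder $i$ has a value $\theta_i\in[0,1]$ with CDF $F_i$, whose density $f_i$ is continuous on $[0,1]$ and positive on $(0,1)$. We write $\bar F_i=1-F_i$. The seller's cost $\theta_0$ has a positive density on $[0,1]$. All types are independent and private, and everyone is risk-neutral with quasilinear payoffs. The seller also has a private randomization device $\varepsilon$, and we call $\xi=(\theta_0,\varepsilon)$ her \term{state}.

A \term{call} is a private message from the seller to one bidder, followed by his private reply. A \term{book} specifies, given the state and the replies so far, either the next call or the outcome. An outcome consists of indicators $x_i\in\{0,1\}$ of winning, with $\sum_i x_i\le1$, and payments $t_i\ge0$. A bidder's \term{observation} consists of his own calls and his own $(x_i,t_i)$. His strategy chooses each reply as a function of his value and his own calls.

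A \term{protocol} is a book together with a strategy for each bidder. We require that every play end after finitely many calls, that message spaces be standard Borel, and that all maps be Borel. We also require that each type's strategy be a best response (\term{BIC}), and that each bidder have a strategy under which he surely neither wins nor pays (\term{voluntary participation}).

A deviation by the seller is \term{safe} if, at every type profile, each bidder's observation could have arisen under the book from his actual value, some state, and some values of his rivals. A protocol is \term{credible} if no cost type can raise her expected profit by a safe deviation. It is \term{optimal} if no protocol has a higher ex ante expected profit. It is a \term{$k$-call} protocol if the book never calls any bidder more than $k$ times. The static mechanisms of BSY are the one-call protocols in which every bidder is called and the messages do not depend on replies.

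\subsection{Preliminaries}

\paragraph{Virtual Values.} Let $\varphi_i(v)=v-\bar F_i(v)/f_i(v)$. Bidder $i$ is \term{regular} if $\varphi_i$ is strictly increasing. Let $\psi_i$ be the ironed virtual value of \citet{Myerson81}. It is nondecreasing and continuous on $(0,1)$. It equals $\varphi_i$ outside countably many disjoint open intervals, and on each of these \term{ironed intervals} it equals the $F_i$-mean of $\varphi_i$. Extending it to the endpoints by limits, we have $\psi_i(v)\le v$ and $\psi_i(1)=1$.\footnote{The mean of $\varphi_i$ on $(a,b)$ is $(a\bar F_i(a)-b\bar F_i(b))/(\bar F_i(a)-\bar F_i(b))\le a$. Also, $\psi_i(v)$ is the slope at $s=\bar F_i(v)$ of the concave envelope of $s\bar F_i^{-1}(s)$, and this envelope has slope $1$ at $s=0$. Since $\varphi_if_i$ is bounded, Myerson's argument is unaffected if $f_i$ vanishes at an endpoint.}

We use two facts from \citet{Myerson81}. First, in any protocol, the interim winning probability $Q_i$ is nondecreasing, and the interim payment $T_i$ and utility $U_i$ satisfy
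\begin{equation}\label{eq:env}
U_i(v)=vQ_i(v)-T_i(v)=\int_0^vQ_i(s)\dd s .
\end{equation}
Here $U_i(0)=0$, because payments are nonnegative and participation is voluntary. Conversely, if $Q_i$ is nondecreasing and \eqref{eq:env} holds, no type gains by imitating another. Second, the optimal profit is $\E[\Pi^*(\theta_0)]$, where
\[
\Pi^*(c)=\E\Big[\max\big\{0,\ \max_i\psi_i(\theta_i)-c\big\}\Big].
\]
In any optimal protocol, the good almost surely ends up with a party whose entry in $(\theta_0,\psi_1(\theta_1),\dots,\psi_n(\theta_n))$ is maximal.

\paragraph{The Seller's Profit.} The next lemma follows an argument of BSY. Its proof is in the appendix.

\begin{lemma}\label{lem:profit}
In a credible optimal protocol, a seller with cost $c$ earns $\Pi^*(c)$. In particular, a seller with cost $1$ earns $0$. For almost every state, the expected profit conditional on that state is $\Pi^*(\theta_0)$.
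\end{lemma}

We call a state \term{typical} if $\theta_0<1$ and the almost-sure statements under discussion hold conditional on it. By Fubini's theorem, almost every state is typical. By Lemma~\ref{lem:profit}, it contradicts credibility to find a safe improvement conditional on one typical state.

\paragraph{Fictitious Data.} Our deviations draw fictitious states and values from conditional distributions. Before leaving the book, the seller checks that the draw reproduces the calls and the outcome that she needs. The check fails with probability zero, and in that case she continues by the book. The deviations are therefore safe at every profile. They can be made deterministic by fixing a favorable realization of her random draws.

\section{The Impossibility of One Call}\label{sec:one}

Our first theorem removes three restrictions from the impossibility theorem of BSY: that the calls be non-adaptive, that bidders be symmetric, and that they be regular.

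\begin{theorem}\label{thm:one}
No one-call protocol is credible and optimal.
\end{theorem}

The intuition comes from the first bidder called. If his value is near $1$, he must almost always win, and his information rent keeps his price below some $z<1$. The seller is content with this price only if she cannot get more than $z$ per sale from the other bidders. But then a seller whose cost exceeds $z$ would rather not sell to them, although optimality requires that she sometimes do so.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Suppose that a one-call protocol is credible and optimal. In a typical state the allocation depends on the values, so someone is called, and the state determines who is called first. Since $n$ is finite, some bidder is first with positive probability on $\{\theta_0>z\}$ for every $z<1$. Let this be bidder $1$, and let $\mathcal E$ be the set of states in which he is first.

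Fix a typical $\xi\in\mathcal E$. Let $\lambda$ be the probability that bidder $1$ loses, given his reply. He is not called again, so $\lambda$ is also his probability of losing given his value. By optimality, for almost every value $v$,
\[
\P\Big(\max_{j\ne1}\psi_j(\theta_j)>\psi_1(v)\Big)\le\lambda\le
\P\Big(\max\big\{\theta_0,\max_{j\ne1}\psi_j(\theta_j)\big\}\ge\psi_1(v)\ \Big|\ \xi\Big).
\]
The left side is positive for $v<1$, and the right side tends to $0$ as $v\to1$. Thus
\begin{equation}\label{eq:lambda}
\lambda>0\ \text{ a.s.},\qquad \P(\lambda<\eta,\ \theta_1>v_0\mid\xi)>0\quad\text{for all }\eta>0,\ v_0<1 .
\end{equation}

A \term{script} $\sigma$ is a fictitious state together with a fictitious value for bidder $1$. To follow it, the seller treats bidders $2,\dots,n$ as the book would for these data, and computes bidder $1$'s reply herself. Let $R(\sigma)$ be the expected total payment of bidders $2,\dots,n$, and let $X(\sigma)$ be the probability that one of them wins. By \eqref{eq:lambda}, there are scripts with arbitrarily small $X(\sigma)$.

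We will use the following \term{template}, which is available to every cost type. The seller calls bidder $1$ as in a typical state $\xi\in\mathcal E$. If $\lambda=0$, she continues by the book for $\xi$. Otherwise she draws fictitious rivals conditional on his losing, and then follows a script with the real rivals. If a real rival wins, bidder $1$ receives the losing outcome from the draw. If not, she may give him any outcome that the book for $\xi$ can produce after his reply. Every bidder's observation has an innocent explanation, so the template is safe.

\textbf{Step 1.} We claim that $R(\sigma)\le X(\sigma)$ for every script, and that in a typical state in $\mathcal E$ bidder $1$ almost surely pays nothing when he loses.

Let the seller with cost $1$ use the template and always give bidder $1$ the losing outcome from the draw. Let $L\ge0$ be his expected payment. By Lemma~\ref{lem:profit},
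\[
L+R(\sigma)-X(\sigma)\le0 .
\]
This gives $R(\sigma)\le X(\sigma)$. Letting $X(\sigma)\to0$ gives $L=0$.

\textbf{Step 2.} We claim that there are a typical $\xi\in\mathcal E$ and numbers $z,v_0<1$ with the following property. In state $\xi$, almost every type above $v_0$ pays upon winning a price $p\le z$ that is determined by his reply.

First consider all states, whether or not bidder $1$ is called first. Suppose he has received message $m$, has replied $\rho$, and wins. The seller can redraw the state and the rivals' values conditional on $(m,\rho)$ and on his winning, and charge him the larger of the true and the redrawn payments. This is safe. The two payments are conditionally independent and identically distributed, so credibility forces their distribution to be degenerate. Hence he almost surely pays some $p(m,\rho)$ upon winning.

The message $m$ is independent of his value, since he is called only once. Let $Q(v\mid m)$ and $u(v\mid m)$ be the winning probability and the expected utility of type $v$ given $m$. Choose a type $v'<1$ that wins with positive probability on $\mathcal E$. A bidder can condition his reply on $m$. So voluntary participation gives $u(v'\mid m)\ge0$ for almost every $m$, and BIC gives, for almost every $(v,m)$ with $v>v'$,
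\[
Q(v\mid m)(v-p)\ \ge\ u(v\mid m)\ \ge\ u(v'\mid m)+(v-v')Q(v'\mid m)\ \ge\ (v-v')Q(v'\mid m).
\]
The first inequality holds because payments upon losing are nonnegative. If $Q(v'\mid m)>0$, it follows that $p\le v-(v-v')Q(v'\mid m)$.

By the choice of $v'$, a set of states in $\mathcal E$ of positive probability opens with a message for which $Q(v'\mid m)>0$. Fix a typical such $\xi$, with opening message $m$. The claim holds with $v_0=(1+v')/2$ and $z=1-(v_0-v')Q(v'\mid m)$.

\textbf{Step 3.} We claim that $R(\sigma)\le zX(\sigma)$ for every script.

Suppose instead that $\gamma:=R(\sigma)-zX(\sigma)>0$. By Step 1, $\gamma\le1$. In the state $\xi$ of Step 2, consider the replies with $p\le z$ and $0<\lambda<\gamma$. They have positive probability by \eqref{eq:lambda}. Measure the seller's payoff as revenue, plus $\theta_0$ if she keeps the good.

After such a reply, the book itself follows a script $\sigma_0$, with $X(\sigma_0)\le\lambda$. By Step 1, it yields at most
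\[
(1-\lambda)p+X(\sigma_0)+\theta_0\big(\lambda-X(\sigma_0)\big)\le p+\lambda .
\]
Let her instead use the template with $\sigma$, and sell to bidder $1$ at $p$ if no rival wins. This yields at least
\[
R(\sigma)+\big(1-X(\sigma)\big)p\ge p+\gamma .
\]
Deviating after exactly these replies is a safe improvement in a typical state, a contradiction.

\textbf{Step 4.} By the choice of bidder $1$, there is a typical $\xi'\in\mathcal E$ with cost $c\in(z,1)$. Let $A=\E[t_1-cx_1\mid\xi']$. Let $\bar X$ be the probability that a rival wins in this state, which is positive by optimality. After each reply the book follows a script, so by Step 3 its profit is at most $A-(c-z)\bar X$.

Now let the seller use the template from $\xi'$ with a script that has $X(\sigma)=\eta$. If no real rival wins, she gives bidder $1$ the outcome that the book would give him against fictitious rivals drawn from the prior. Her profit is at least $(1-\eta)A-\eta c$. For small $\eta$ this exceeds $A-(c-z)\bar X$, a contradiction.
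\end{proof}

\section{Credibility with Two Calls}\label{sec:two}

Our second theorem shows that Theorem~\ref{thm:one} cannot be extended by even one call. It also shows that credible optimal protocols exist with a continuum of values, a case that the ascending auction of BSY does not cover.

\begin{theorem}\label{thm:two}
There is a two-call protocol that is credible and optimal. Moreover, under the book and under every safe deviation, expected revenue equals $\E\big[\sum_i\psi_i(\theta_i)x_i\big]$.
\end{theorem}

Section~\ref{sub:pair} pairs the types, Section~\ref{sub:auction} describes the auction, and Section~\ref{sub:proof} proves the theorem.

\subsection{Pairing the Types}\label{sub:pair}

An \term{entry} is a bidder together with a possible value for him. Rank entries by $\psi_i$, breaking ties in favor of the lower index. The \term{target allocation} gives the good to the bidder whose true entry ranks highest, provided his $\psi_i$ exceeds $\theta_0$.

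In this section, $Q_i$ is the interim winning probability under the target allocation, and $T_i$ is defined by \eqref{eq:env}. The function $Q_i$ is nondecreasing and depends on $v$ only through $\psi_i(v)$. Call $v$ \term{active} if $\psi_i(v)>0$, or equivalently if $Q_i(v)>0$. For active $v$, define
\[
\beta_i(v)=\frac{T_i(v)}{Q_i(v)}\in[0,1],\qquad
\delta_i(v)=T_i(v)-\psi_i(v)Q_i(v).
\]
Set $\delta_i(v)=0$ for inactive $v$. Thus $\beta_i(v)$ is the first-price bid, and $\delta_i(v)$ is what type $v$ must pay on average beyond his virtual value.

If negative payments were allowed, the seller could charge $\delta_i(\theta_i)+\psi_i(\theta_i)x_i$ in a static auction. She would then gain exactly $\psi_i(\theta_i)$ from selling to bidder $i$. The difficulty is that $\delta_i$ is negative for some types. The next lemma attaches each of them to a lower type who can cover the shortfall. We drop the index $i$.

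\begin{lemma}\label{lem:pair}
There are a bounded Borel set $Y\subset\mathbb R$ and strictly increasing maps $a,b:Y\to[0,1]$ such that:
\begin{itemize}
\item[(i)] For every $y\in Y$, we have $\delta(a(y))>0>\delta(b(y))$ and $0<\psi(a(y))<\psi(b(y))$. In particular, the pairs $\{a(y),b(y)\}$ are disjoint.
\item[(ii)] Almost every type that belongs to no pair has $\delta=0$.
\item[(iii)] Let $y(v)$ be the label of the pair containing $v$. For every Borel $g:Y\to\mathbb R_{\ge0}$,
\[
\int_{a(Y)}g(y(v))\,\delta(v)\dd F(v)=\int_Yg(y)\dd y=-\int_{b(Y)}g(y(v))\,\delta(v)\dd F(v).
\]
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Let $K(v)=\int_0^v\delta\dd F$. We first show that $K\ge0$ and $K(1)=0$. By \eqref{eq:env}, almost everywhere,
\[
(U\bar F)'=Q\bar F-Uf=(T-\varphi Q)f .
\]
On an ironed interval $Q$ is constant, so $(\varphi-\psi)Q$ has $F$-integral zero there. Outside these intervals $\varphi=\psi$. Hence $K(v)=U(v)\bar F(v)\ge0$ at every $v$ outside the ironed intervals, and in particular $K(1)=0$. Within an ironed interval, $Q$, $T$, and $\psi$ are constant. So $\delta$ is constant and $K$ is monotone there, which gives $K\ge0$ everywhere.

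Let $K^\pm(v)=\int_0^v\delta^\pm\dd F$, where $\delta^+$ and $\delta^-$ are the positive and negative parts of $\delta$. These functions are continuous and nondecreasing, with $K^+\ge K^-$ and a common value $\bar y$ at $1$. For $y\in(0,\bar y)$, put
\[
a(y)=\min\{v:K^+(v)=y\},\qquad b(y)=\min\{v:K^-(v)=y\}.
\]
Both maps are strictly increasing, and $a\le b$. As quantile functions, they carry Lebesgue measure on $(0,\bar y)$ to $\delta^+\dd F$ and $\delta^-\dd F$, respectively. So the set $Y$ of labels with $\delta(a(y))>0>\delta(b(y))$ has full measure in $(0,\bar y)$, and (ii) and (iii) follow.

Finally, $\delta(a(y))>0$ implies that $a(y)$ is active. If $\psi(a(y))=\psi(b(y))$, then $Q$, $T$, and hence $\delta$ would be constant on $[a(y),b(y)]$, which they are not. This proves (i).
\end{proof}

\subsection{The Pairing Auction}\label{sub:auction}

In the first call, each bidder may decline, report an unpaired active type, or report a pair. The prescribed strategy is to decline if his value is inactive, and otherwise to report his value or the pair that contains it. A bidder who declines is not called again, loses, and pays nothing.

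The seller then lists all reported entries with $\psi_i>\theta_0$, counting both members of each pair. She goes down the list in order of rank until the good is sold or the list ends:
\begin{itemize}
\item[1.] At an unpaired type $v$ of bidder $i$, she sells to him at $\beta_i(v)$.
\item[2.] At the upper member $b$ of a pair $\{a,b\}$ of bidder $i$, she calls him a second time. He may \term{buy} the good at once at $\beta_i(b)$, or \term{wait} and pay the fee $\delta_i(a)/Q_i(b)$. The prescribed strategy is to buy with value $b$ and to wait with value $a$.
\item[3.] At the lower member $a$, she sells to him at $\psi_i(a)$, in addition to the fee.
\end{itemize}
There are no other payments, and the messages say nothing about the cost or the other bidders. By Lemma~\ref{lem:pair}(i), all payments are nonnegative, and a lower member is reached only after its bidder has chosen to wait.

\subsection{Proof of Theorem~\ref{thm:two}}\label{sub:proof}

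\textbf{Step 1.} We first check that the pairing auction is a protocol. Declining gives voluntary participation.

Under the prescribed strategies, the auction stops at the first true entry on the list. Indeed, a false upper member leads to waiting. A false lower member is never reached, because the true upper member comes before it. So the auction implements the target allocation.

A bidder who reports $\{a,b\}$ is called again exactly when the entry $b$ would win under the target allocation. This has probability $Q_i(b)$, whatever his value. An unpaired active type $v$ therefore pays $\beta_i(v)Q_i(v)=T_i(v)$ on average. An upper member pays $\beta_i(b)Q_i(b)=T_i(b)$. A lower member pays
\[
Q_i(b)\cdot\frac{\delta_i(a)}{Q_i(b)}+Q_i(a)\psi_i(a)=T_i(a).
\]
A bidder's only choices are his report and, if it is a pair, whether to buy or wait. So each of his strategies amounts to imitating some type, and BIC follows from \eqref{eq:env}.

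\textbf{Step 2.} Fix a cost and any safe deviation, possibly the book itself. We claim that $\E[t_i]=\E[\psi_i(\theta_i)x_i]$ for every $i$.

Safety confines each type to the observations that he can have under the book. An inactive type neither wins nor pays. An unpaired active type pays $\beta_i(\theta_i)x_i$, and $\beta_i=\psi_i$ at almost every such type by Lemma~\ref{lem:pair}(ii).

Now suppose that $\theta_i$ belongs to a pair $\{a,b\}$, and let $C_i$ indicate that he is called a second time. If $C_i=0$, he neither wins nor pays. If $C_i=1$ and $\theta_i=b$, he wins and pays $\beta_i(b)=\psi_i(b)+\delta_i(b)/Q_i(b)$. If $C_i=1$ and $\theta_i=a$, he pays the fee, plus $\psi_i(a)$ if he wins. In all three cases,
\begin{equation}\label{eq:identity}
t_i-\psi_i(\theta_i)x_i=\frac{C_i}{Q_i(b)}\,\delta_i(\theta_i).
\end{equation}

Fix the rivals' values and the seller's random draws. Until the second call to bidder $i$, play is the same for both members of his pair. So $C_i/Q_i(b)$ is a function $g(y)$ of the pair's label alone. By Lemma~\ref{lem:pair}(iii), it is integrable:
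\[
\int_Yg\dd y\le\int_Y\frac{\dd y}{Q_i(b(y))}=\int_{b(Y)}(\psi_i-\beta_i)\dd F_i\le1 .
\]
By Lemma~\ref{lem:pair}(iii) again, the right side of \eqref{eq:identity} integrates to zero over the paired types. This proves the claim.

\textbf{Step 3.} By Step 2, a seller with cost $c$ earns
\[
\E\Big[\sum_i\big(\psi_i(\theta_i)-c\big)x_i\Big]\le\Pi^*(c)
\]
from any safe deviation. The book implements the target allocation and so attains equality. Hence the protocol is credible and optimal. \hfill\qed

\begin{rmk}
The pairing auction charges losers, yet a high-cost seller cannot profit by collecting fees. The only way to obtain a fee is to make an offer that the upper member accepts, and she cannot tell the two members apart before making it.
\end{rmk}

\begin{rmk}
A bidder may also be allowed to quit for free at the second call. Reporting a pair and then quitting yields zero, just as declining does, so BIC is unaffected. What the auction needs is that the fee, once paid, is not refunded.
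\end{rmk}

\section{Non-Binding Bids}\label{sec:free}

We now consider markets in which a bidder can walk away until the deal is signed. A protocol is \term{non-binding} if $t_i\le\theta_ix_i$ at every state and profile, and
\begin{equation}\label{eq:withdraw}
\E\big[(w-t_i)^+x_i\ \big|\ \theta_i=v\big]\le U_i(w)\qquad\text{for all }i,v,w .
\end{equation}
The first condition says that no bidder who follows his strategy wants to withdraw. The second says that no type $w$ gains by imitating type $v$ and withdrawing when the price exceeds $w$.

A protocol has an \term{entry round} if, in every state, the book begins by calling each bidder once, with messages that depend only on the state, and each bidder \term{declines} with positive probability. Declining is a designated reply after which he is not called again, loses, and pays nothing. What follows the entry round is unrestricted.

The usual first-price and second-price auctions with a reserve have both properties. The pairing auction has an entry round, but its fee is binding.

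\begin{theorem}\label{thm:free}
Suppose that all bidders are regular. No non-binding protocol with an entry round is credible and optimal, however many calls it makes.
\end{theorem}

The proof is in the appendix and has three steps. First, the seller can leave any bidder for last in the entry round, and the others may all decline. So no way of dealing with him can beat a monopoly price. Second, together with the right to withdraw, this forces the winner to pay exactly his threshold value, as in a second-price auction. Third, such prices are credible only if the seller learns nothing that distinguishes among a bidder's values above the reserve while his rivals remain in contention. But then, with positive probability, the auction never ends.

\section{Discussion}\label{sec:discussion}

\subsection{Calls and Simultaneous Rounds}

Theorems~\ref{thm:one} and~\ref{thm:two} settle the number of calls per bidder. They do not settle the number of simultaneous rounds. The first calls of the pairing auction can be made together. The second calls must be made one at a time, since each commits the seller to a sale. The auction may therefore take $n+1$ rounds, and we do not know whether a constant number always suffices.

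\subsection{Payments by Losers}

Theorem~\ref{thm:free} does not cover every protocol in which only winners pay. Its proof uses both the right to withdraw and the entry round, and we have not been able to remove either assumption. Whether some winner-paying protocol with finitely many calls is credible and optimal remains open.

\section{Conclusion}\label{sec:conclusion}

A seller with a private cost cannot run a credible optimal auction by calling each bidder once, however she adapts her calls. She can do so by calling each bidder at most twice, if she can charge a fee for waiting. With regular bidders, an entry round, and free withdrawal, no finite number of calls is enough. The amount of communication that credibility requires thus depends on what the bidders can commit to pay.

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:profit}}

Let $B(\xi)$ and $S(\xi)$ be the expected revenue and the probability of sale under the book in state $\xi$. Let $\Pi(c)$ be the profit of a seller with cost $c$. Following the book for any other state is safe, so credibility gives $\Pi(c)\ge B(\xi)-cS(\xi)$ for every $\xi$. But $\Pi(c)$ is an average of these quantities over the states $(c,\varepsilon)$. Hence
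\[
\Pi(c)=\sup_\xi\{B(\xi)-cS(\xi)\},
\]
and almost every state attains the supremum at its own cost.

Thus $\Pi$ is convex and Lipschitz, and $\Pi'(\theta_0)=-S(\xi)$ for almost every state. By optimality, $S(\xi)=\P(\max_i\psi_i(\theta_i)>\theta_0\mid\xi)=-(\Pi^*)'(\theta_0)$ almost surely. The cost has a positive density, so $\Pi-\Pi^*$ is constant on $[0,1]$. By optimality, the constant is zero. \hfill\qed

\subsection{Proof of Theorem~\ref{thm:free}}

Suppose that such a protocol is credible and optimal. Let $r_j:[0,1]\to[0,1]$ be the inverse of $\varphi_j$, which is continuous and strictly increasing. Fix a bidder $i$ and drop his index from $F$, $f$, $\varphi$, $r$, $U$, $x$, and $t$. Write
\[
\omega=(\xi,\theta_{-i}),\qquad \tau=r\Big(\max\big\{\theta_0,\max_{j\ne i}\varphi_j(\theta_j)\big\}\Big).
\]
By optimality, $x=\mathbf 1\{\theta_i>\tau\}$ almost surely.

A \term{policy} is a way of dealing with bidder $i$ alone that leaves each of his types with an observation that this type can have under the book. For example, each $\omega$ defines a policy $\pi_\omega$, in which the seller follows the book and computes the rivals' replies herself. For $z\in[0,1]$, let $W(z)$ be the supremum of $\E[t-zx]$ over policies. The function $W$ is convex and Lipschitz. Since $t\le\theta_ix\le x$, we have $W(1)\le0$.

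\textbf{Step 1.} We claim that $W(z)\le(r(z)-z)\bar F(r(z))$ for all $z$.

Fix a typical state. The seller can call bidder $i$ last in the entry round without anyone noticing. With positive probability all his rivals decline, and she can then safely use any policy. So the policy that the book uses in this event attains $W(\theta_0)$. By optimality, this policy sells with probability $\bar F(r(\theta_0))$. Hence $W'(z)=-\bar F(r(z))$ for almost every $z$, and
\[
W(z)\le\int_z^1\bar F(r(s))\dd s=(r(z)-z)\bar F(r(z)).
\]
The equality is the envelope formula for the monopoly profit $\max_p\,(p-z)\bar F(p)$.

\textbf{Step 2.} We claim that $t=\tau x$ almost surely, and that $\pi_\omega$ attains $W(\varphi(\tau))$ for almost every $\omega$.

Let $D=t-\tau x$. Applying Step 1 to $\pi_\omega$ with $z=\varphi(\tau)$ gives $\E[t\mid\omega]\le\tau\bar F(\tau)$, that is, $\E[D\mid\omega]\le0$. By \eqref{eq:env}, $U(w)=\E[(w-\tau)^+]$ and $\E[D\mid\theta_i]=0$. So $\E[D]=0$, and therefore $\E[D\mid\omega]=0$ almost surely. In particular, $\pi_\omega$ attains the bound of Step 1.

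Fix $w$, and let $A_w=\{\tau\le w<\theta_i\}$. Losers pay nothing, so $D=0$ almost surely on $\{\theta_i<\tau\}$. Hence
\[
\E[D;A_w]=\E[D;\tau\le w]-\E[D;\theta_i\le w]=0 .
\]
Averaging \eqref{eq:withdraw} over $v>w$ and using independence, we get
\[
\E[(w-t)^+;A_w]\le\bar F(w)U(w)=\E[w-\tau;A_w]=\E[w-t;A_w].
\]
So $t\le w$ almost surely on $A_w$. Letting $w$ range over the rationals gives $t\le\tau$ whenever $\theta_i>\tau$, almost surely. Thus $D\le0$, and $\E[D]=0$ gives $D=0$.

\textbf{Step 3.} Steps 1 and 2 hold for every bidder. Let $h_k$ record the state and the first $k$ calls, with $h_{k+1}=h_k$ once play has ended. Each reply is a function of the history and of one bidder's value. So the values are conditionally independent given $h_k$, and a call changes only the posterior of the bidder called.

Say that $h_k$ is \term{open} if, for every $j$, the posterior of $\theta_j$ restricted to $(r_j(\theta_0),1]$ is a positive multiple of the prior. Almost surely, play does not end at an open history. The outcome would then be fixed, although each bidder has the strictly highest virtual value with positive conditional probability.

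Let $\Omega=\{\theta_j>r_j(\theta_0)\text{ for all }j\}$, an event of positive probability. We show by induction that, almost surely on $\Omega$, every $h_k$ is open. This contradicts the requirement that play end.

The initial history is open. Suppose that $h_k$ is open and that the book now calls bidder $i$. Let $G(s)=\P(\theta_i>s\mid h_{k+1})$. The rivals' posteriors have not changed, so the conditional distribution of $\tau$ given $h_{k+1}$ has support $[r(\theta_0),1]$.

For a given $\omega$, modify $\pi_\omega$ as follows. On reaching $h_{k+1}$, draw $\omega'$ independently from the conditional distribution of $\omega$ given $h_{k+1}$, and let $\tau'$ be its threshold. Continue with $\pi_{\omega'}$ if
\begin{equation}\label{eq:switch}
\big(\tau'-\varphi(\tau)\big)G(\tau')>\big(\tau-\varphi(\tau)\big)G(\tau),
\end{equation}
and with $\pi_\omega$ otherwise. Both $\omega$ and $\omega'$ are consistent with $h_{k+1}$, so this is a policy. By Step 2, the two sides of \eqref{eq:switch} are the conditional expectations of $t-\varphi(\tau)x$ under the two continuations. Since $\pi_\omega$ attains $W(\varphi(\tau))$, the event \eqref{eq:switch} has probability zero.

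Now $G$ is right-continuous, $\varphi$ is continuous, and $\tau$ and $\tau'$ are conditionally independent with support $[r(\theta_0),1]$. Approximating from the right, we conclude that, almost surely,
\[
\big(s'-\varphi(s)\big)G(s')\le\big(s-\varphi(s)\big)G(s)\qquad\text{for all }s,s'\in(r(\theta_0),1).
\]
Take $s<s'$, apply this inequality in both orders, and use $s-\varphi(s)=\bar F(s)/f(s)$. This gives
\[
\frac{f(s)}{\bar F(s)}\,G(s')\ \le\ \frac{G(s)-G(s')}{s'-s}\ \le\ \frac{f(s')}{\bar F(s')}\,G(s).
\]
So $G$ is locally Lipschitz with $G'=-Gf/\bar F$, and $G/\bar F$ is constant on $(r(\theta_0),1)$. The posterior of $\theta_i$ on $(r(\theta_0),1]$ is therefore a multiple of the prior. Almost surely on $\Omega$, the multiple is positive, because $\theta_i$ lies in that interval. Hence $h_{k+1}$ is open, which completes the induction. \hfill\qed

\end{document}
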